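\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Nonvanishing in numerical dimension one]{A short proof of nonvanishing for K\"ahler pairs of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

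\begin{abstract}
H\"oring, Lazi\'c and Lehn proved nonvanishing for nef adjoint bundles of numerical dimension one on non-uniruled $\Q$-factorial compact K\"ahler klt pairs with $\chi(X,\sO_X)\neq0$. We give a short proof of their theorem, including its statement on currents with minimal singularities.

The proof does not use the characterisation of uniruled K\"ahler manifolds, algebraicity criteria for foliations, or the structure of cohomology jump loci. Their place is taken by a Bochner argument and by Cramer's rule. As a by-product, the variety may be uniruled and need not be $\Q$-factorial.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

Let $(X,\Delta)$ be a compact K\"ahler klt pair with $K_X+\Delta$ nef. According to the Nonvanishing Conjecture, some positive multiple of $K_X+\Delta$ has a nonzero section. This paper is about the case of \emph{numerical dimension one}: for a nef $\Q$-line bundle $L$, this means that $c_1(L)\neq0$ and $c_1(L)^2=0$ in $H^*(X,\R)$.

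When $\chi(X,\sO_X)\neq0$, this case was settled for projective terminal pairs by Lazi\'c and Peternell \cite{LP18,LP20}, and for non-uniruled $\Q$-factorial K\"ahler klt pairs by H\"oring, Lazi\'c and Lehn \cite{HLL25}. We know of no other direct proof of the K\"ahler statement. Proofs of the whole Abundance Conjecture have recently been announced for projective pairs \cite{OAI26a} and, assuming logarithmic Iitaka subadditivity, for K\"ahler pairs \cite{OAI26b}. Nothing from those preprints is used here: our aim is a short argument from classical tools.

\subsection*{Nonvanishing in numerical dimension one}

The following is \cite[Theorem~A]{HLL25}, without the hypotheses that $X$ be $\Q$-factorial and non-uniruled.

\begin{thmA}\label{thm:A}
Consider a compact K\"ahler klt pair $(X,\Delta)$ with $\chi(X,\sO_X)\neq0$. If $K_X+\Delta$ is nef and has numerical dimension one, then $\kappa(X,K_X+\Delta)\geq0$.

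In addition, for every resolution $\pi\colon Y\to X$, every current with minimal singularities $T_{\min}\in\{\pi^*(K_X+\Delta)\}$ has one of these properties:
\begin{enumerate}[\normalfont (a)]
\item its Lelong number is zero at each point of $Y$;
\item its class contains no other closed positive current.
\end{enumerate}
\end{thmA}

We obtain the first assertion from the next result, applied to $L=K_X+\Delta$.

\begin{thmA}\label{thm:B}
Consider a compact K\"ahler klt pair $(X,\Delta)$ with $\chi(X,\sO_X)\neq0$, and a nef $\Q$-line bundle $L$ of numerical dimension one on $X$. If
$$c_1(K_X+\Delta)=\lambda\, c_1(L)\quad\text{for some }\lambda\geq0,$$
then $\kappa(X,L)\geq0$.
\end{thmA}

For $\Delta=0$ and $\lambda=0$ this recovers the theorem of \cite{HLL25} on $K$-trivial varieties. It even gives a section of a multiple of $L$, where that theorem gives an effective $\Q$-divisor in the class of $L$. The results of \cite{HLL25} on hyperk\"ahler manifolds and on semiampleness are not discussed here.

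\subsection*{Comparison with the earlier proof}

The general plan is due to \cite{DPS01,Ver10,LP18}, and it is also the plan of \cite{HLL25}. The hard Lefschetz theorem produces twisted holomorphic forms, determinants turn them into divisors, and the Hodge index theorem compares these divisors with $L$. We simplify three parts of it.

First, one has to bound line bundles inside tensor powers of the cotangent bundle. In \cite{HLL25} the bound comes from the theorems of Ou \cite{Ou25} and Cao--P\u{a}un \cite{CP25}, which rest on an algebraicity criterion for foliations. We show that only the sign of one intersection number is needed, see \eqref{eq:sign}. This sign follows from Yau's theorem by Enoki's version of the Bochner method, which is carried out in full in Section~\ref{sec:slope}.

Second, the determinant argument becomes an application of Cramer's rule on one resolution, see Proposition~\ref{prop:cramer}. It replaces \cite[Theorem~7.1, Lemma~7.2 and Proposition~7.3]{HLL25}. No pseudoeffective sheaf has to be pushed down to $X$, which is why $\Q$-factoriality plays no role.

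Third, the proof in \cite{HLL25} passes from a cohomology class to a section by \cite[Corollary~5.9]{Wan21}, which depends on the theorem on torsion points of cohomology jump loci \cite{Wan16}. We observe that this is unnecessary. If $\Pic^0$ is trivial, then numerical and $\Q$-linear equivalence agree. If it is not, then $\chi\neq0$ provides forms twisted by \emph{every} element of $\Pic^0$, and the same Proposition~\ref{prop:cramer} yields the section.

For the second assertion of Theorem~\ref{thm:A} we keep the idea of \cite{HLL25}, and shorten the argument by working with a single current. No result of \cite{HLL25} is used. The analytic theorems on which we rely are stated in Section~\ref{sec:prelim}; the latest of them dates from 2001.

\section{Preliminaries}\label{sec:prelim}

Varieties are normal and irreducible, and boundaries of pairs are effective $\Q$-divisors. Line bundles are written additively, and a line bundle is \emph{effective} if it has a nonzero section. Braces denote Bott--Chern classes, and are omitted in intersection numbers. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and we include the factor $\frac{i}{2\pi}$ in all curvature forms, so that $\Ric\omega\in\{-K_Y\}$ for a K\"ahler form $\omega$ on $Y$.

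On a curve, a nef $\Q$-line bundle of numerical dimension one is ample, and both theorems are clear. Hence the dimension $n$ is always at least $2$.

\subsection{Closed positive currents}\label{subsec:currents}

Let $T$ be a closed positive $(1,1)$-current on a compact complex manifold $Y$. We write $\nu(T,\cdot)$ for its Lelong number at a point, or at a very general point of a prime divisor. If $\omega$ is a K\"ahler form and $T\neq0$, then $T\cdot\omega^{n-1}>0$. We need three further standard facts.

\begin{enumerate}[\normalfont (i)]
\item By \cite{Siu74}, we have $T=R+\sum_i\nu(T,D_i)[D_i]$. Here $D_i$ runs over the at most countably many prime divisors with $\nu(T,D_i)>0$, the current $R$ is closed and positive, and the sets $\{y\mid\nu(R,y)\geq c\}$ for $c>0$ are analytic of codimension at least $2$.

\item If $\omega$ is a K\"ahler form, then $\{R\}^2\cdot\omega^{n-2}\geq0$. Indeed, by \cite[Theorem~1.1]{Dem92}, for each $\eps>0$ the class $\{R+\eps\omega\}$ contains a closed positive current which is smooth outside an analytic set of codimension at least $2$. The square of such a current is a closed positive current in $\{R+\eps\omega\}^2$, see \cite[\S III.4]{Dem12}.

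\item A class $\alpha$ which contains a closed positive current contains one with \emph{minimal singularities}: its potential dominates that of any other, up to a constant \cite[Theorem~1.5]{DPS01}. In particular, it has the smallest Lelong numbers. If $\mu\colon Y'\to Y$ is a bimeromorphic morphism of compact manifolds, then $\mu^*$ is a bijection from the closed positive currents in $\alpha$ to those in $\mu^*\alpha$, because psh functions extend across analytic sets of codimension at least $2$. Hence $\mu^*$ preserves minimal singularities.
\end{enumerate}

\subsection{Twisted forms}

Let $M$ be a line bundle on a compact K\"ahler manifold $(Y,\omega)$, with a singular metric $h$ whose curvature current is positive. The hard Lefschetz theorem of \cite[\S2.1]{DPS01} says that
$$\omega^q\wedge\cdot\,\colon H^0\big(Y,\Omega_Y^{n-q}\otimes M\otimes\mathcal I(h)\big)\to H^q\big(Y,\Omega^n_Y\otimes M\otimes\mathcal I(h)\big)$$
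is surjective for every $q$. The multiplier ideal $\mathcal I(h)$ is trivial when all Lelong numbers are zero \cite{Sko72}. This gives:

\begin{theorem}\label{thm:DPS}
If $\{M\}$ contains a closed positive current with zero Lelong numbers and $\chi(Y,K_Y+M)\neq0$, then $H^0(Y,\Omega^p_Y\otimes M)\neq0$ for some $p\geq0$.
\end{theorem}

\subsection{The Monge--Amp\`ere equation}

In the next statement, the existence is due to Yau \cite{Yau78} and the estimate to Ko{\l}odziej \cite{Kol98}.

\begin{theorem}\label{thm:Yau}
Let $(Y,\omega)$ be a compact K\"ahler manifold, and let $g>0$ be a smooth function with $\int_Yg\,\omega^n=\int_Y\omega^n$. Then there is a K\"ahler form $\omega+dd^c\varphi$ with
$$(\omega+dd^c\varphi)^n=g\,\omega^n\quad\text{and}\quad\sup\varphi=0.$$
For $p>1$, the norm $\|\varphi\|_\infty$ is bounded in terms of $(Y,\omega)$, $p$ and an upper bound for $\|g\|_{L^p}$.
\end{theorem}

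\subsection{A Hodge index lemma}

We need the equality case of the Hodge index theorem for a polarisation which may degenerate. Statements of this kind are known, see \cite{Luo90,Hu26}. Our case has a quick proof.

\begin{lemma}\label{lem:hodge}
Let $Y$ be a compact K\"ahler manifold, and let $\eta$ be a smooth closed semipositive $(1,1)$-form which is K\"ahler outside a proper analytic subset $\Sigma$. Let $W\subseteq H^{1,1}(Y,\R)$ be the span of the classes of the prime divisors in $\Sigma$, and put $Q(\beta,\beta'):=\beta\cdot\beta'\cdot\eta^{n-2}$. Suppose that $\alpha,\beta\in H^{1,1}(Y,\R)$ satisfy
$$\alpha\cdot\eta^{n-1}>0,\qquad Q(\alpha,\alpha)=Q(\alpha,\beta)=0,\qquad Q(\beta,\beta)\geq0.$$
Then $\beta\in\R\alpha+W$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $\alpha$ from $\beta$ preserves the hypotheses, so we may assume that $\beta\cdot\eta^{n-1}=0$. Fix a K\"ahler form $\omega$ and put $\eta_\eps:=\eta+\eps\omega$ for $\eps>0$. Choose $c_\eps\in\R$ so that $\beta-c_\eps\{\eta_\eps\}$ is primitive for $\eta_\eps$. Since $\int_Y\eta^n>0$, we have $c_\eps\to0$ as $\eps\to0$. The $\eta_\eps$-harmonic representative $b_\eps$ of this class is primitive at every point. Thus, with a constant $a_n>0$ depending only on $n$,
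$$a_n\int_Y|b_\eps|_{\eta_\eps}^2\,\eta_\eps^n=-\int_Yb_\eps^2\wedge\eta_\eps^{n-2}\longrightarrow-Q(\beta,\beta)\leq0.$$
Hence $b_\eps\to0$ in $L^2$ on compact subsets of $U:=Y\setminus\Sigma$. For each closed $(2n-2)$-form $\sigma$ with compact support in $U$ we get $\beta\cdot\sigma=\lim\int_Yb_\eps\wedge\sigma=0$. By Poincar\'e duality, $\beta$ vanishes in $H^2(U,\R)$. It therefore lies in the image of $H^2(Y,U;\R)\simeq H_{2n-2}(\Sigma,\R)$, which is $W$.
\end{proof}

\section{Currents with minimal singularities}\label{sec:currents}

The following proposition contains the second assertion of Theorem~\ref{thm:A}. Its proof condenses those of \cite[Theorems~6.4 and~7.5(b)]{HLL25}, which build on \cite[Section~6]{LP18}.

\begin{proposition}\label{prop:rigid}
Let $L$ be a nef $\Q$-line bundle with $c_1(L)^2=0$ on a compact K\"ahler variety $X$. Let $\pi\colon Y\to X$ be a resolution, and let $T\in\alpha:=\{\pi^*L\}$ have minimal singularities. Suppose that $\nu(T,y)>0$ for some $y\in Y$. Then $T$ is the unique closed positive current in $\alpha$, and it is the current of integration over an effective $\Q$-divisor.
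\end{proposition}

\begin{proof}
\emph{Step 1.}
The pullback of $T$ to the blowup of $y$ has positive Lelong number along the exceptional divisor. By Hironaka's theorems, this blowup is bimeromorphically dominated by a manifold which is projective over $X$, hence K\"ahler. By \S\ref{subsec:currents}(iii) we may replace $Y$ by that manifold. So $Y$ carries a K\"ahler form $\eta$, and in the decomposition
$$T=R+D,\qquad D=\sum d_i[D_i],\quad d_i>0,$$
of \S\ref{subsec:currents}(i) we have $D\neq0$. In particular, $\alpha\cdot\eta^{n-1}>0$.

\medskip

\emph{Step 2.}
We claim that $R=0$. Let $Q$ be as in Lemma~\ref{lem:hodge}, with $\Sigma=\emptyset$. The numbers $Q(\alpha,R)$ and $Q(\alpha,D)$ are nonnegative as $\alpha$ is nef, and their sum is $Q(\alpha,\alpha)=0$. Thus $Q(\alpha,R)=0$. Since $Q(R,R)\geq0$ by \S\ref{subsec:currents}(ii), the lemma gives $\{R\}=c\alpha$ for some $c\in\R$. If $R\neq0$, then $c>0$, and $R/c$ is a closed positive current in $\alpha$ with zero Lelong number along each $D_i$. This contradicts the minimality of $T$.

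\medskip

\emph{Step 3.}
Let $S\in\alpha$ be closed and positive. Then $\nu(S,D_i)\geq d_i$ for all $i$, so $S-D$ is positive by \S\ref{subsec:currents}(i). Its class is zero, hence $S=D$.

A nontrivial finite relation $\sum e_i\{D_i\}=0$ would give a second closed positive current $D+t\sum e_i[D_i]\in\alpha$ for small $t>0$. So the classes $\{D_i\}$ are linearly independent. They are therefore finite in number, and the $d_i$ are rational because $\alpha$ is a rational class.
\end{proof}

\section{A slope inequality}\label{sec:slope}

The result of this section is a form of generic semipositivity of the cotangent bundle. The method is Enoki's \cite{Eno88}, as developed in \cite{Cao13,CP16,Gue16}; the closest statement we know is \cite[Theorem~4.1]{Gue16}. For the treatment of the error term, compare \cite[Section~9]{GGK19}. We need to allow a fractional boundary, and we give a complete proof.

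\begin{theorem}\label{thm:slope}
Let $B$ and $E$ be effective $\Q$-divisors on a compact K\"ahler manifold $Y$ such that $K_Y+B-E$ is nef. Suppose that $B$ has simple normal crossing support and coefficients less than $1$. If a line bundle $G$ has a nonzero morphism to $(\Omega^1_Y)^{\otimes\ell}$, where $\ell\geq0$, then for every nef class $\xi$,
$$G\cdot\xi^{n-1}\leq\ell\,(K_Y+B)\cdot\xi^{n-1}.$$
\end{theorem}

\begin{proof}
By continuity we may take $\xi=\{\omega\}$ for a K\"ahler form $\omega$. We use twice the following inequality, where $s$ is a holomorphic section of a hermitian vector bundle with curvature $\Theta$, and $t>0$:
\begin{equation}\label{eq:PL}
dd^c\log(|s|^2+t)\geq-\frac{\langle\Theta s,s\rangle}{|s|^2+t}.
\end{equation}
It follows from $dd^c|s|^2=\frac{i}{2\pi}\langle\nabla s,\nabla s\rangle-\langle\Theta s,s\rangle$ and the Cauchy--Schwarz inequality.

\medskip

\emph{Step 1.}
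We first construct K\"ahler forms in $\xi$ with a lower bound on the Ricci curvature.

Fix an integer $k>0$ such that $kB$ and $kE$ are integral. For $D\in\{B,E\}$, let $s_D$ be the canonical section of $\sO_Y(kD)$, and choose a smooth metric with $|s_D|\leq1$. Call its curvature $\Theta_D$, and fix $C>0$ with $-C\omega\leq\Theta_D\leq C\omega$ for both divisors. For $0<\eps<1$ put
$$\psi:=\log|s_B|^2+\log|s_E|^2\leq0,\qquad\tau_\eps:=\frac{\eps}{e^\psi+\eps}.$$
By \eqref{eq:PL}, the smooth form $D_\eps:=\frac1k\big(\Theta_D+dd^c\log(|s_D|^2+\eps)\big)\in\{D\}$ satisfies
\begin{equation}\label{eq:Deps}
D_\eps\geq\frac1k\cdot\frac{\eps}{|s_D|^2+\eps}\,\Theta_D\geq-C\tau_\eps\omega.
\end{equation}

Fix $\delta>0$ and a K\"ahler form $\theta\in\{K_Y+B-E\}+\delta\xi$. By the $dd^c$-lemma there is a smooth function $f$ with $\Ric\omega-dd^cf=\delta\omega-\theta+\frac1k(\Theta_B-\Theta_E)$. Theorem~\ref{thm:Yau} gives K\"ahler forms $\omega_\eps=\omega+dd^c\varphi_\eps$ with $\sup\varphi_\eps=0$ and
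$$\omega_\eps^n=c_\eps e^f\bigg(\frac{|s_E|^2+\eps}{|s_B|^2+\eps}\bigg)^{1/k}\omega^n,$$
where $c_\eps>0$ normalises the volume. The fraction lies between $|s_E|^2/2$ and $2|s_B|^{-2}$. The lower bound shows that the $c_\eps$ are bounded above. By the hypothesis on $B$, the function $|s_B|^{-2/k}$ is in $L^p$ for some $p>1$. Hence $\|\varphi_\eps\|_\infty$ is bounded independently of $\eps$.

By construction, $\Ric\omega_\eps=\delta\omega-\theta+B_\eps-E_\eps$. Put $\rho_\eps:=\theta+E_\eps+C\tau_\eps\omega$. Then \eqref{eq:Deps} gives
\begin{equation}\label{eq:ric}
\rho_\eps\geq0\quad\text{and}\quad-\Ric\omega_\eps\leq\rho_\eps.
\end{equation}

\medskip

\emph{Step 2.}
Next we prove the inequality up to an error term.

Give $\Omega^1_Y$ the metric induced by $\omega_\eps$. As $\omega_\eps$ is K\"ahler, the $\omega_\eps$-trace of the curvature of $\Omega^1_Y$ is an endomorphism whose eigenvalues are those of $-\Ric\omega_\eps$ with respect to $\omega_\eps$. By \eqref{eq:ric}, they are at most $\operatorname{tr}_{\omega_\eps}\rho_\eps$. Give $G$ any smooth metric, with curvature $\Theta_G$. The given morphism is a nonzero section $u$ of $(\Omega^1_Y)^{\otimes\ell}\otimes G^*$, and the curvature $\Theta$ of this bundle satisfies
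$$\langle\Theta u,u\rangle\wedge\omega_\eps^{n-1}\leq|u|^2(\ell\rho_\eps-\Theta_G)\wedge\omega_\eps^{n-1}.$$
Apply \eqref{eq:PL} to $u$ and integrate against $\omega_\eps^{n-1}$. By Stokes' theorem,
$$0\leq\int_Y\frac{|u|^2}{|u|^2+t}\,(\ell\rho_\eps-\Theta_G)\wedge\omega_\eps^{n-1}.$$
Let $t\to0$. Since $\theta+E_\eps\in\{K_Y+B\}+\delta\xi$, we obtain
\begin{equation}\label{eq:error}
G\cdot\xi^{n-1}\leq\ell\,(K_Y+B+\delta\xi)\cdot\xi^{n-1}+\ell C\int_Y\tau_\eps\,\omega\wedge\omega_\eps^{n-1}.
\end{equation}

\medskip

\emph{Step 3.}
Finally we show that the last integral tends to zero with $\eps$.

Put $S_\eps:=\sum_{j=0}^{n-2}\omega_\eps^j\wedge\omega^{n-1-j}$, so that $\omega\wedge\omega_\eps^{n-1}-\omega^n=dd^c\varphi_\eps\wedge S_\eps$. We have $\varphi_\eps\leq0$ and $dd^c\psi+2C\omega\geq0$. Integrating by parts, as in the Chern--Levine--Nirenberg inequality, we find
\begin{align*}
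\int_Y(-\psi)\,dd^c\varphi_\eps\wedge S_\eps
&\leq\int_Y(-\varphi_\eps)(dd^c\psi+2C\omega)\wedge S_\eps\\
&\leq2C(n-1)\,\|\varphi_\eps\|_\infty\,\xi^n.
\end{align*}
As $\psi$ is integrable, it follows that $\int_Y(-\psi)\,\omega\wedge\omega_\eps^{n-1}\leq C'$ with $C'$ independent of $\eps$. Now $\tau_\eps\leq\sqrt\eps$ where $e^\psi\geq\sqrt\eps$, and $\tau_\eps\leq1\leq-2\psi/|\log\eps|$ elsewhere. Therefore
$$\int_Y\tau_\eps\,\omega\wedge\omega_\eps^{n-1}\leq\sqrt\eps\,\xi^n+\frac{2C'}{|\log\eps|}.$$
The theorem follows from \eqref{eq:error} on letting $\eps\to0$, and then $\delta\to0$.
\end{proof}

\section{Nonvanishing}\label{sec:nonvanishing}

We now prove Theorems~\ref{thm:A} and~\ref{thm:B}. Throughout the section, $(X,\Delta)$, $L$ and $\lambda$ are as in Theorem~\ref{thm:B}. After passing to a multiple, $L$ is a line bundle.

\subsection{Intersection numbers on a resolution}

Fix a log resolution $\pi\colon Y\to X$ of $(X,\Delta)$ which is a composition of blowups. Then $Y$ is K\"ahler and
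$$K_Y+B\sim_\Q\pi^*(K_X+\Delta)+E,$$
where $B$ and $E$ are as in Theorem~\ref{thm:slope}, and $E$ is $\pi$-exceptional. Let $\eta$ be the pullback of a K\"ahler form on $X$, and let $\Sigma$ be the exceptional locus of $\pi$. Define $Q$ and $W$ as in Lemma~\ref{lem:hodge}; thus $W$ is spanned by the classes of the exceptional prime divisors $E_j$.

The class $\alpha:=\{\pi^*L\}$ is nef and $\alpha^2=0$. For distinct prime divisors $\Gamma$ and $\Gamma'$ we have $Q(\Gamma,\alpha)\geq0$ and $Q(\Gamma,\Gamma')\geq0$. Since $\alpha$ and $\eta$ come from $X$ and $\dim\pi(E_j)\leq n-2$, we also have
\begin{equation}\label{eq:exc}
E_j\cdot\eta^{n-1}=Q(E_j,\alpha)=0.
\end{equation}

The singularities of $X$ are rational, see \cite[\S VII.1]{Nak04}. With Serre duality, this gives
\begin{equation}\label{eq:chi}
\chi(Y,K_Y)=(-1)^n\chi(X,\sO_X)\neq0.
\end{equation}
Moreover, the exponential sequence embeds $R^1\pi_*\Z$ into $R^1\pi_*\sO_Y=0$. By the Leray spectral sequence, $\pi^*$ is then injective on $H^2(X,\R)$, and so $\alpha\neq0$. By the choice of $\pi$, there is an effective $\Q$-divisor $H$ such that $\xi:=\{\eta\}-\{H\}$ is a K\"ahler class. As $\alpha$ is nef and nonzero,
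$$\alpha\cdot\eta^{n-1}=\alpha\cdot\xi^{n-1}+\sum_{j=0}^{n-2}H\cdot\alpha\cdot\eta^j\cdot\xi^{n-2-j}>0.$$
Thus $\alpha$ satisfies the hypotheses of Lemma~\ref{lem:hodge}.

Let $G$ be a line bundle with a nonzero morphism to $(\Omega^1_Y)^{\otimes\ell}$. Apply Theorem~\ref{thm:slope} to the nef class $\{\eta\}+t\alpha$, where $t>0$. By \eqref{eq:exc} and since $\alpha^2=0$, the result reads
$$G\cdot\eta^{n-1}+(n-1)\,t\,Q(G,\alpha)\leq\ell\lambda\,\alpha\cdot\eta^{n-1}.$$
Letting $t\to\infty$, we conclude that
\begin{equation}\label{eq:sign}
Q(G,\alpha)\leq0\quad\text{whenever }\operatorname{Hom}\big(G,(\Omega^1_Y)^{\otimes\ell}\big)\neq0\text{ for some }\ell\geq0.
\end{equation}

\subsection{From forms to divisors}

Put $\sE:=\bigoplus_{p=0}^n\Omega^p_Y$ and
$$\sS:=\big\{M\in\Pic(Y)\ \big|\ \{M\}\in\R\alpha\text{ and }H^0(Y,\sE\otimes M)\neq0\big\}.$$
Note that $\sO_Y\in\sS$.

\begin{proposition}\label{prop:cramer}
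There are line bundles $A_1,\dots,A_r$ with classes in $\R\alpha+W$ such that for each $M\in\sS$, at least one of the line bundles $A_i+M$ is effective.
\end{proposition}

\begin{proof}
\emph{Step 1.}
Choose $M_1,\dots,M_r\in\sS$ and sections $u_i\in H^0(Y,\sE\otimes M_i)$ with $u_1\wedge\dots\wedge u_r\neq0$ and with $r$ as large as possible. Write
$$u_1\wedge\dots\wedge u_r=s\,w,$$
where $s$ is the canonical section of a divisor $Z\geq0$, and $w$ vanishes only in codimension at least $2$. Then $w$ is a nonzero morphism from the line bundle $Z-\sum M_i$ to $\bigwedge^r\sE$, which embeds into a direct sum of tensor powers of $\Omega^1_Y$. Since $Q(M_i,\alpha)=0$, we get $Q(Z,\alpha)\leq0$ from \eqref{eq:sign}. Hence
\begin{equation}\label{eq:vertical}
Q(\Gamma,\alpha)=0\quad\text{for every component }\Gamma\text{ of }Z.
\end{equation}

Let $M\in\sS$, and let $u$ be a nonzero section of $\sE\otimes M$. By the maximality of $r$, on the set where $sw\neq0$ we have $u=\sum f_iu_i$, with $f_i$ a holomorphic section of $M-M_i$. Cramer's rule gives
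$$(sf_i)\,w=u_1\wedge\dots\wedge u_{i-1}\wedge u\wedge u_{i+1}\wedge\dots\wedge u_r.$$
So $sf_i$ extends holomorphically to the set where $w\neq0$, and then to $Y$ by Hartogs' theorem. Some $f_i$ is nonzero, and for this index $Z+M-M_i$ is effective.

\medskip

\emph{Step 2.}
Let $\mathcal N$ be the set of all effective integral divisors with class in $\{Z\}+\R\alpha$, and let $F$ be their coefficientwise minimum. Put $D:=Z-F\geq0$ and $A_i:=D-M_i$. For $M\in\sS$, every divisor in $|Z+M-M_i|$ belongs to $\mathcal N$, and so contains $F$. By Step~1, some $A_i+M$ is therefore effective.

It remains to check that $\{D\}\in\R\alpha+W$. Let $\Gamma$ be a component of $D$. By the definition of $F$, there is $N\in\mathcal N$ such that $\Gamma$ is not a component of $N-F\geq0$. The classes of $D$ and $N-F$ differ by a multiple of $\alpha$, so \eqref{eq:vertical} gives
$$Q(D,\Gamma)=Q(N-F,\Gamma)\geq0.$$
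Thus $Q(D,D)\geq0$. We also have $Q(D,\alpha)=0$ by \eqref{eq:vertical}, and Lemma~\ref{lem:hodge} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1.}
We claim that it is enough to find a line bundle $A$ on $Y$ such that
\begin{enumerate}[\normalfont (i)]
\item $\{A\}\in c\alpha+W$ for some $c>0$, and
\item $A+P$ is effective for every $P\in\Pic^0(Y)$.
\end{enumerate}

Indeed, the linear equation $\{A\}=x\alpha+\sum e_j\{E_j\}$ in the unknowns $x,e_j$ is defined over $\Q$. It has a real solution, hence a rational one, and intersecting with $\eta^{n-1}$ shows that $x=c$. For sufficiently divisible $k>0$, the line bundle $kc\,\pi^*L+\sum ke_jE_j-kA$ then lies in the torus $\Pic^0(Y)$. It therefore equals $kP$ for some $P\in\Pic^0(Y)$, and
$$kc\,\pi^*L+\sum ke_jE_j\simeq k(A+P)$$
is effective by (ii). Restricting to $Y\setminus\Sigma$, we get a nonzero section of $kcL$ on $X\setminus\pi(\Sigma)$. It extends to $X$, since $X$ is normal and $\pi(\Sigma)$ has codimension at least $2$.

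\medskip

\emph{Step 2.}
Suppose that $\Pic^0(Y)\neq0$. For every $P\in\Pic^0(Y)$ we have $\chi(Y,K_Y+P)\neq0$ by \eqref{eq:chi} and Riemann--Roch. Theorem~\ref{thm:DPS}, applied to the zero current, shows that $\Pic^0(Y)\subseteq\sS$. By Proposition~\ref{prop:cramer}, the finitely many sets
$$\{P\in\Pic^0(Y)\mid A_i+P\text{ is effective}\}$$
cover $\Pic^0(Y)$. They are closed analytic subsets by semicontinuity, so one of them is the whole torus. The corresponding $A:=A_i$ satisfies (ii), and $\{A\}\in c\alpha+W$ for some $c\in\R$.

There are only countably many integral divisors supported in $\Sigma$, whereas $\Pic^0(Y)$ is uncountable. Hence some divisor $N$ in some $|A+P|$ has a component outside $\Sigma$. Then $c\,\alpha\cdot\eta^{n-1}=N\cdot\eta^{n-1}>0$, which gives (i).

\medskip

\emph{Step 3.}
Suppose that $\Pic^0(Y)=0$, so that (ii) only asks that $A$ be effective. Let $T\in\alpha$ have minimal singularities. If $T$ has a positive Lelong number, then it is an effective $\Q$-divisor by Proposition~\ref{prop:rigid}, and we take for $A$ a positive multiple of it which is integral.

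Assume now that all Lelong numbers of $T$ are zero. By Riemann--Roch, $\chi(Y,K_Y+m\pi^*L)$ is a polynomial in $m$, and its constant term is nonzero by \eqref{eq:chi}. Theorem~\ref{thm:DPS}, applied to $mT$, gives $m\pi^*L\in\sS$ for all large $m$. Choose $m$ so large that, in addition, all the line bundles $A_i+m\pi^*L$ satisfy (i). One of them is effective by Proposition~\ref{prop:cramer}, and we take it for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $L=K_X+\Delta$. The first assertion is Theorem~\ref{thm:B} with $\lambda=1$, and the second follows from Proposition~\ref{prop:rigid}.
\end{proof}

\begin{remark}
Section~\ref{sec:slope} served only to prove \eqref{eq:sign}. If one assumes that $X$ is not uniruled and quotes \cite{Ou25,CP25}, as is done in \cite{HLL25}, then that section can be omitted. Indeed, write $\det\big((\Omega_Y^1)^{\otimes\ell}\big)=aK_Y$ with $a\geq0$. Those theorems, applied to the quotient by the saturation of $G$, show that $aK_Y-G$ is pseudoeffective. Thus $Q(G,\alpha)\leq aQ(K_Y,\alpha)=-aQ(B,\alpha)\leq0$.
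\end{remark}

\end{document}
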